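\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{RHproblem}[theorem]{RH problem}

\title[The Boussinesq equation on the half-line]{The Boussinesq equation on the half-line:\\ existence and reconstruction}
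\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the initial and boundary values of Schwartz class solutions of the Boussinesq equation on the half-line. A solution exists if and only if one spectral function of the data satisfies an asymptotic condition along one ray, and the maximal existence time is given by an explicit formula. Whenever the solution exists, it is unique and is recovered from a uniquely solvable Riemann--Hilbert problem with a $3\times3$ jump matrix. Nothing is assumed about solitons, spectral singularities or genericity.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{bsq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}
\end{equation}
goes back to Boussinesq's 1872 study of long water waves \cite{B}. It is integrable \cite{Z}, but its linearization is ill-posed, whence the name ``bad'' Boussinesq equation. On the line, inverse scattering was developed by Deift, Tomei and Trubowitz \cite{DTT} for the variant without the term $u_{xx}$, and by Charlier and Lenells \cite{CL} for \eqref{bsq} itself. For generic solitonless data, the latter authors proved a vanishing lemma and expressed the existence time through the decay of a reflection coefficient. Solitons are treated in \cite{CLs}.

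Here we consider \eqref{bsq} for $x\ge0$ and $0\le t\le T$, together with the conditions
\begin{equation}\label{data}
u(x,0)=u_0(x),\qquad u_t(x,0)=u_1(x),\qquad \partial_x^ju(0,t)=\tilde u_j(t),\quad j=0,1,2,3.
\end{equation}
The closest earlier result is due to Charlier \cite{C}. He showed that $u$ can be recovered from a $3\times3$ Riemann--Hilbert (RH) problem under three hypotheses: a Schwartz class solution exists; five spectral functions have no zeros (absence of solitons); and a list of limits at the spectral points $k=\pm1$ are nonzero (generic behavior). Hypotheses of the same three kinds appear in the later work \cite{CLg} on the ``good'' Boussinesq equation. The first is substantial, because the six functions in \eqref{data} cannot be prescribed independently. The third fails already for $u\equiv0$.

The purpose of this paper is to remove all three hypotheses. There are two main results.
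\begin{enumerate}[$-$]
\item Theorem \ref{thm1} gives a necessary and sufficient condition on the data for a Schwartz class solution to exist. The condition is the global relation, restricted to a single ray. The theorem also gives uniqueness and a formula for the maximal existence time.
\item Theorem \ref{thm2} recovers every Schwartz class solution from a row vector RH problem, which has exactly one solution at every point $(x,t)$.
\end{enumerate}

We work within the method of Fokas \cite{F97,F02}, which Lenells \cite{L} extended to $3\times3$ Lax pairs. That the global relation should characterize the admissible data is a basic principle of this method. It was proved for the nonlinear Schr\"odinger and mKdV equations in \cite{FIS,BFS}, and our formula for the existence time is modeled on \cite{CL}. To deal with arbitrary discrete spectrum we cut a large disk out of the spectral plane, an idea of Zhou \cite{Zh} and Deift--Zhou \cite{DZ}. Inside the disk we use the entire fundamental solution, as in Bilman--Miller \cite{BM}. We also use nonanalytic extensions in the spirit of \cite{MM}, and the dressing method (see \cite{BZ} for its $\db$ form for \eqref{bsq}).

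The main difficulty is to show that the RH problem is solvable everywhere, that is, that the reconstructed function has no singularities. In the absence of any information on the discrete spectrum, we do not prove a vanishing lemma by contour integration as in \cite{DTT,CL}. We argue by continuity in $t$ instead. The $t$-part of the Lax pair is a Schr\"odinger equation with a real potential, so it controls the local $L^2$ norm of the eigenfunctions. A Christoffel--Darboux identity, familiar from the theory of canonical systems \cite{dB}, turns this into a bound that excludes a first singular time.

\section{Main results}

\subsection{The direct problem}
Let $\R_+=[0,\infty)$ and fix $T\in(0,\infty)$. By \emph{data} we mean arbitrary real-valued functions $u_0,u_1$ in the Schwartz class $\mathcal S(\R_+)$ and $\tilde u_0,\dots,\tilde u_3\in C^\infty([0,T])$. No compatibility at the corner is assumed.

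\begin{definition}
Let $0<T'\le T$. A \emph{Schwartz class solution on $[0,T']$} is a smooth real-valued function $u$ on $\R_+\times[0,T']$ that satisfies \eqref{bsq} and \eqref{data}, and for which $(1+x)^N\partial_x^ju$ is bounded for all $j,N\geq 0$. A Schwartz class solution on $[0,T')$ is a function that is such a solution on $[0,T'']$ for every $T''\in(0,T')$.
\end{definition}

Put
\[
v_0(x)=-\int_x^\infty u_1\,dx',\qquad \tilde v_0(t)=v_0(0)+\int_0^t(\tilde u_1+2\tilde u_0\tilde u_1+\tilde u_3)\,dt'.
\]
The Lax pair of \cite{Z}, in the form used in \cite{C}, is $\Psi_x=A\Psi$, $\Psi_t=B\Psi$, where
\[
A=\begin{pmatrix}0&1&0\\0&0&1\\ \frac{\lambda}{12i\sqrt3}-\frac{u_x}4-\frac{iv}{4\sqrt3}&-\frac{1+2u}4&0\end{pmatrix},\quad
B=\begin{pmatrix}-i\frac{1+2u}{2\sqrt3}&0&-i\sqrt3\\[2pt]
-\frac\lambda{12}-\frac{iu_x}{4\sqrt3}-\frac v4&i\frac{1+2u}{4\sqrt3}&0\\[2pt]
-\frac{iu_{xx}}{4\sqrt3}-\frac{v_x}4&-\frac\lambda{12}+\frac{iu_x}{4\sqrt3}-\frac v4&i\frac{1+2u}{4\sqrt3}\end{pmatrix}.
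\]
Let $A_0(x,\lambda)$ be $A$ with $(u,v)=(u_0,v_0)$. Let $B_b(t,\lambda)$ be $B$ with $(u,u_x,u_{xx},v,v_x)$ replaced by $(\tilde u_0,\tilde u_1,\tilde u_2,\tilde v_0,\tilde u_0')$. Define $\Psi_0(x,\lambda)$ and $\Psi_b(t,\lambda)$ by
\[
\partial_x\Psi_0=A_0\Psi_0,\qquad \partial_t\Psi_b=B_b\Psi_b,\qquad \Psi_0(0,\lambda)=\Psi_b(0,\lambda)=I .
\]
Both are entire in $\lambda$ and have determinant $1$. With $\omega=e^{2\pi i/3}$, set
\[
\lambda=\frac{k^3+k^{-3}}2,\qquad l_j=i\,\frac{\omega^jk+(\omega^jk)^{-1}}{2\sqrt3},\qquad z_j=i\,\frac{(\omega^jk)^2+(\omega^jk)^{-2}}{4\sqrt3},
\]
and $\cL=\diag(l_1,l_2,l_3)$, $\cZ=\diag(z_1,z_2,z_3)$, $P=(l_j^{\,i-1})_{i,j=1}^3$. For $u=v=0$ the matrices $A$ and $B$ reduce to the commuting matrices $A_\infty=P\cL P^{-1}$ and $B_\infty=P\cZ P^{-1}$. We write $\Phi_0=P^{-1}\Psi_0P$ and $\Phi_b=P^{-1}\Psi_bP$.

We only use $k$ in $\Omega=\{|k|\ge R\}$, where $R$ is a large constant depending on the data. Let $\Sigma_j\subset\Omega$ be the closed sector on which $\re l_j=\min_i\re l_i$. Thus $\Sigma_3=\{k\in\Omega:\frac\pi6\le\arg k\le\frac{5\pi}6\}$, and $\re l_j=\max_i\re l_i$ on $-\Sigma_j$. The column vectors $[s]_j(k)$, $k\in\Sigma_j$, and $[s^A]_j(k)$, $k\in-\Sigma_j$, and the matrix $S(k)$ are defined by
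\begin{equation}\label{sdef}
\lim_{x\to\infty}e^{-xl_j}\Phi_0[s]_j=e_j,\qquad \lim_{x\to\infty}e^{xl_j}[s^A]_j^T\Phi_0^{-1}=e_j^T,\qquad S=\Phi_b(T,k)^{-1}e^{T\cZ}.
\end{equation}
These are the spectral functions of \cite{C}. Our criterion involves the vector
\begin{equation}\label{cdef}
c(t,k)=e^{-tz_3(k)}\,\Phi_b(t,k)\,[s]_3(k),\qquad k\in\Sigma_3,\quad 0\le t\le T.
\end{equation}
For $t=T$, this is the third column of $e^{T\cZ}S^{-1}se^{-T\cZ}$, the matrix in the global relation of \cite{C}.

The rays $\arg k\in\frac\pi6+\frac\pi3\mathbb Z$ and $\arg k\in\frac\pi{12}+\frac\pi6\mathbb Z$ cut $\Omega$ into $18$ sectors. In each of them we can order the indices $1,2,3$ by increasing $\re l_j$ (the \emph{$l$-order}) or by increasing $\re z_j$ (the \emph{$z$-order}). The \emph{Gauss factorization} of a matrix $G$ in a given order is $G=G_-G_+$, where $(G_-)_{ij}=0$ if $i$ precedes $j$, and $(G_+)_{ij}=\delta_{ij}$ unless $i$ precedes $j$. Let $S=S_-S_+$ be the Gauss factorization of $S$ in the $z$-order. This order does not change across the ray $\arg k=\frac\pi6$, and we put
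\[
\rho_j(r)=\big(S_-^{-1}[s]_3\big)_j(re^{i\pi/6}),\qquad
T_*=\min\Big\{T,\ -4\limsup_{r\to\infty}\frac{\log|\rho_1(r)|}{r^2},\ -8\limsup_{r\to\infty}\frac{\log|\rho_2(r)|}{r^2}\Big\}.
\]
Lemma \ref{lem:spec} shows that all these objects are well defined and that the $\rho_j$ are bounded, so that $T_*\ge0$.

\begin{definition}
The \emph{global relation holds at time $t$} if the function $r\mapsto c(t,re^{i\pi/6})$ has an asymptotic expansion $\sum_{j\ge0}c_jr^{-j}$ as $r\to\infty$ that can be differentiated termwise any number of times.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{thm1}
Let arbitrary data be given, and let $0<T'\le T$.
\begin{enumerate}[$(a)$]
\item There is a Schwartz class solution on $[0,T']$ if and only if the global relation holds at time $T'$.
\item There is a Schwartz class solution on $[0,T')$ if and only if
\begin{equation}\label{weak}
\limsup_{r\to\infty}r^{-2}\log|c(T',re^{i\pi/6})|\le0,
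\end{equation}
and \eqref{weak} is equivalent to $T'\le T_*$.
\end{enumerate}
In both cases the solution is unique.
\end{theorem}

Thus $T_*$ is the maximal existence time within $[0,T]$. In particular, the problem has a solution for a short time if and only if $\rho_1$ and $\rho_2$ have Gaussian decay.

\subsection{The inverse problem}
Fix one of the $18$ sectors, let $(\alpha,\beta,\gamma)$ be its $l$-order, and write $h_j=[S_-]_j$ and $a=[s^A]_\gamma^T$. Define a matrix $\sigma_*(k)$ on this sector through its columns:
\begin{equation}\label{sigmastar}
[\sigma_*]_\alpha=[s]_\alpha,\qquad
[\sigma_*]_\beta=\frac{(ah_\gamma)h_\beta-(ah_\beta)h_\gamma}{(S_-^{-1}[s]_\alpha)_\alpha},\qquad
[\sigma_*]_\gamma=\frac{h_\gamma}{ah_\gamma}.
\end{equation}
Both denominators are $1+O(k^{-1})$ by Lemma \ref{lem:spec}, and $\det\sigma_*=1$. The matrix $P\sigma_*P^{-1}$ is invariant under $k\mapsto\omega k$, so it is a function of $\lambda$.

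The map $k\mapsto\lambda$ sends the circle $|k|=R$ to an ellipse, and the $18$ rays to six unbounded curves. Let $\Gamma$ be the union of the ellipse and these curves, oriented in any way. Put $Y_*=I$ inside the ellipse and $Y_*=P\sigma_*P^{-1}$ outside it, and let $\Theta=xA_\infty+tB_\infty$.

\begin{RHproblem}\label{RH}
Find a row vector $M(x,t,\lambda)\in\C^{1\times3}$ such that:
\begin{enumerate}[(a)]
\item $M(x,t,\cdot)$ is analytic in each component of $\C\setminus\Gamma$ and extends continuously to the closure of that component;
\item $M_+=M_-\,e^{\Theta}\,Y_{*-}^{-1}Y_{*+}\,e^{-\Theta}$ on $\Gamma$;
\item $n(x,t,k):=M(x,t,\lambda(k))P(k)=(1,1,1)+O(k^{-1})$ as $k\to\infty$.
\end{enumerate}
\end{RHproblem}

\begin{theorem}[Reconstruction]\label{thm2}
Suppose that the global relation holds at time $T$ or, equivalently, that the data belong to a Schwartz class solution $u$ on $[0,T]$. Then RH problem \ref{RH} has exactly one solution for every $(x,t)\in\R_+\times[0,T]$, and
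\begin{equation}\label{recover}
u(x,t)=-i\sqrt3\,\frac{\partial}{\partial x}\lim_{k\to\infty}k\big(n_3(x,t,k)-1\big).
\end{equation}
\end{theorem}

The function $c$ does not depend on $T$. Theorem \ref{thm2}, applied to the data restricted to $[0,T']$ with $T'<T_*$, therefore recovers the solution on all of $[0,T_*)$.

\subsection{An equivalent system}
The compatibility condition $A_t-B_x+[A,B]=0$ is the system
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=u_x+(u^2)_x+u_{xxx}.
\end{equation}
We say that a smooth pair $(u,v)$ \emph{solves \eqref{sys} with the given data} on $[0,T']$ if it satisfies \eqref{sys}, all $x$-derivatives of $u$ and $v$ decay rapidly, uniformly in $t$, and
\[
(u,v)|_{t=0}=(u_0,v_0),\qquad (u,u_x,u_{xx},v)|_{x=0}=(\tilde u_0,\tilde u_1,\tilde u_2,\tilde v_0).
\]
We allow such pairs to be complex-valued. By \cite[Section 2.3]{C}, the real-valued ones correspond exactly to the Schwartz class solutions $u$, via $v=-\int_x^\infty u_t\,dx'$.

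\subsection{Notation}
\begin{enumerate}[$-$]
\item $[G]_j$ is the $j$th column of $G$, $G^*$ is the conjugate transpose, and $E_{ij}=e_ie_j^T$. We write $e^{\hat D}G=e^DGe^{-D}$ and $\theta=x\cL+t\cZ$. The constant $R$ may be increased finitely many times.
\item A smooth, not necessarily analytic, function $g$ on $\Omega$ or on a closed sector of $\Omega$ is \emph{negligible} if $g$ and all its partial derivatives in $\re k,\im k$ are $O(k^{-N})$ for every $N$. It \emph{has the expansion} $\sum_{j\ge j_0}g_jk^{-j}$ if, for every $N$, the function $g-\sum_{j<N}g_jk^{-j}$ and all its derivatives are $O(k^{-N})$. In that case $\db g$ is negligible.
\item $\cK$ is the class of matrices $I+D/k+O(k^{-2})$ with $D$ diagonal and independent of $k$. For large $k$ it is closed under products, inverses and Gauss factorization in any order, and the factor $G_+$ is $I+O(k^{-2})$.
\item $\cU(k)$ is the group of matrices $U$ such that $U_{ij}=\delta_{ij}$ whenever $\re l_i(k)\ge\re l_j(k)$. Equivalently, $e^{x\hat\cL}U\to I$ as $x\to\infty$.
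\item $G(k)$ is \emph{symmetric} if $G(\omega k)=\cA^{-1}G(k)\cA$, where $\cA e_j=e_{j+1}$ with indices modulo $3$. The matrices $\cL,\cZ,\Phi_0,\Phi_b$ are symmetric, and $P(\omega k)=P(k)\cA$.
\end{enumerate}

\section{Spectral analysis}

\subsection{Preliminaries}
The $l_j$ are the roots of $l^3+\frac l4=\frac{\lambda}{12i\sqrt3}$, and $z_j=-i\sqrt3(l_j^2+\frac16)$. For $k=re^{i\phi}$,
\[
\re l_j=-\frac{r-r^{-1}}{2\sqrt3}\sin\Big(\phi+\frac{2\pi j}3\Big),\qquad
\re z_j=-\frac{r^2-r^{-2}}{4\sqrt3}\sin\Big(2\phi+\frac{4\pi j}3\Big).
\]
Hence $\re z_3$ is the largest of the $\re z_j$ for $\frac{7\pi}{12}\le\phi\le\frac{5\pi}6$, and the smallest for $\phi=-\frac{3\pi}4$. Moreover,
\begin{equation}\label{bj}
\re(z_j-z_3)=b_j(r^2-r^{-2})\quad\text{for }\phi=\tfrac\pi6,\qquad b_1=\tfrac14,\quad b_2=\tfrac18 .
\end{equation}

Reality enters through the matrix
\[
J(u)=\begin{pmatrix}\frac{1+2u}4&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
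\]
For real $u$ and $v$, multiplying out gives
\[
A(\bar\lambda)^*J+JA(\lambda)=-\tfrac12u_xE_{11},\qquad B(\bar\lambda)^*J+JB(\lambda)=-\tfrac12v_xE_{11}.
\]
Consequently,
\begin{equation}\label{J}
\Psi(\bar\lambda)^*J(u)\Psi(\lambda)\quad\text{is constant}
\end{equation}
in each of three cases: for $(\Psi,u)=(\Psi_0,u_0)$ as a function of $x$; for $(\Psi,u)=(\Psi_b,\tilde u_0)$ as a function of $t$; and, as a function of $(x,t)$, for a solution $\Psi$ of the Lax pair of a real solution of \eqref{sys}.

We also need the following estimate. If $g$ is negligible on $\Omega$ and vanishes wherever $\re l_i\ge\re l_j$, then for every $N$
\begin{equation}\label{flat}
|e^{x(l_i-l_j)}g(k)|\le C_N(1+x)^{-N}|k|^{-N},\qquad x\ge0.
\end{equation}
Indeed, if $d=\re(l_j-l_i)>0$, the angular distance from $k$ to the half-plane where $g$ vanishes is $O(d)$. Taylor's formula in $\arg k$ gives $|g|\le C_N|k|^{-N}\min(1,d^N)$, and $d^Ne^{-xd}\le C_Nx^{-N}$.

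\subsection{The eigenfunctions $m_0$ and $m_b$}
The following eigenfunctions are smooth in all of $\Omega$, at the price of not being analytic.

\begin{lemma}\label{lem:m}
There are smooth symmetric functions $m_0(x,k)$ and $m_b(t,k)$, $k\in\Omega$, with the following properties.
\begin{enumerate}[$(a)$]
\item $\Phi_0(x,k)m_0(0,k)=m_0(x,k)e^{x\cL}$ and $\Phi_b(t,k)m_b(0,k)=m_b(t,k)e^{t\cZ}$.
\item They have expansions $F^0=I+\sum_{j\ge1}F^0_j(x)k^{-j}$ and $F^b=I+\sum_{j\ge1}F^b_j(t)k^{-j}$, uniformly in $x$ and $t$. The matrices $F_1^0$ and $F_1^b$ are diagonal, $F^0(0,k)$ and $F^b(0,k)$ have the same diagonal, and
\[
(F_2^0)_{32}=\frac{2u_0}{1-\omega},\qquad (F_2^b)_{32}=\frac{2\tilde u_0}{1-\omega}.
\]
\item $m_0-I$ and all its $k$-derivatives are $O(x^{-N})$ as $x\to\infty$ for every $N$, uniformly in $k$. Moreover $\det m_0=1$.
\end{enumerate}
The statements about $m_0$ hold for any complex-valued pair $u_0,v_0\in\mathcal S(\R_+)$.
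\end{lemma}

\begin{proof}
Part (a) amounts to the equations $m_x=[\cL,m]+\mathsf Um$ and $m_t=[\cZ,m]+\mathsf Vm$, where
\[
\mathsf U=P^{-1}(A_0-A_\infty)P=\sum_{j\ge1}\mathsf U_jk^{-j},\qquad
\mathsf V=P^{-1}(B_b-B_\infty)P=\sum_{j\ge0}\mathsf V_jk^{-j}.
\]
Since $(P^{-1})_{ij}=l_i^{1-j}(\frac13+O(k^{-2}))$, the matrix $\mathsf V_0$ has zero diagonal.

Insert a formal series $I+\sum F_jk^{-j}$ into either equation. The leading coefficients of $\cL$ and $\cZ$ have distinct diagonal entries. Therefore the off-diagonal part of $F_j$ is determined by the preceding coefficients, and its diagonal part is then found by one integration. We fix the constants of integration by requiring that $F_j^0\to0$ as $x\to\infty$, and that $F^b_j(0)$ have the same diagonal as $F^0_j(0)$. The resulting series are symmetric, and $F_j^0\in\mathcal S(\R_+)$. The first two steps of the recursion give the statements on $F_1$ and $F_2$ (cf.\ \cite[Section 3.2]{C}).

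Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. As in Borel's lemma, if $R_j\to\infty$ fast enough, then $f=I+\sum_j\chi(|k|/R_j)F_j^0k^{-j}$ has the expansion $F^0$ with respect to every Schwartz seminorm in $x$. Hence
\[
Q=f^{-1}\big([\cL,f]+\mathsf Uf-f_x\big)
\]
is negligible with respect to each of these seminorms. We seek $m_0=fE$, so that $E_x=[\cL,E]+QE$. Take a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $[-1,\infty)$ and $\eta=0$ on $(-\infty,-2]$. It suffices to solve
\begin{gather*}
E_{ij}(x)=\delta_{ij}+\int_0^\infty\kappa_{ij}(x,y)(QE)_{ij}(y)\,dy,\\
\kappa_{ij}=e^{(x-y)(l_i-l_j)}\big(\mathbf 1_{y<x}-\eta(-yd)\big),\qquad d=\re(l_j-l_i).
\end{gather*}
For $y\ge x$, the kernel vanishes unless $yd<2$, and then the exponential has modulus at most $e^2$. For $y<x$, the kernel vanishes unless $yd>1$, and then the exponential has modulus at most $e^{1-x/y}\le C_N(y/x)^N$. Each $k$-derivative costs a factor $O(1+x+y)$. Thus the $k$-derivatives of $\kappa_{ij}$ of order $p\ge0$ are bounded by
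\[
C_{N,p}(1+y)^{N+p}(1+x)^{-N}.
\]
The Neumann series therefore converges for $k\in\Omega$, and $E-I$ and all its $k$-derivatives are $O((1+x)^{-N}|k|^{-N})$. The determinant of $m_0$ is independent of $x$ and tends to $1$ as $x\to\infty$.

The function $m_b$ is constructed in the same way on $[0,T]$, with the kernel
\[
e^{(t-t')(z_i-z_j)}\big(\mathbf 1_{t'<t}-\eta(\re(z_i-z_j))\big).
\]
This kernel is bounded by $e^{2T}$, and its $k$-derivatives are polynomially bounded. Every step preserves the symmetry.
\end{proof}

\subsection{The spectral functions}

\begin{lemma}\label{lem:spec}
Let $R$ be large.
\begin{enumerate}[$(a)$]
\item The limits in \eqref{sdef} determine $[s]_j$ and $[s^A]_j$ uniquely, and
\[
[s]_j=[m_0(0,k)]_j\ \text{ on }\Sigma_j,\qquad [s^A]_j^T=e_j^Tm_0(0,k)^{-1}\ \text{ on }-\Sigma_j .
\]
They are analytic in the interiors of these sectors.
\item For $k\in-\Sigma_3$,
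\begin{equation}\label{adj}
(3l_3^2+\tfrac14)\,[s^A]_3(k)^T=\big(P(\bar k)[s]_3(\bar k)\big)^*J(u_0(0))P(k).
\end{equation}
\item On each of the $18$ closed sectors the factorization $S=S_-S_+$ exists, and
\[
m_-(t,k):=\Phi_b(t,k)S_-(k)e^{-t\cZ}
\]
belongs to $\cK$, uniformly for $t\in[0,T]$. In particular $S_-\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The stated vectors satisfy \eqref{sdef} by Lemma \ref{lem:m}. Suppose $k\in\Sigma_j$ and $e^{-xl_j}\Phi_0\xi\to0$. Then $e^{x(\cL-l_j)}m_0(0,k)^{-1}\xi\to0$, which forces $\xi=0$. This gives uniqueness. It also gives analyticity, on taking $\xi=\db[s]_j$ and using Lemma \ref{lem:m}(c). The argument for $s^A$ is the same.

(b) We have $\overline{l_3(\bar k)}=-l_3(k)$. By \eqref{J}, the product of the right side of \eqref{adj} with $[m_0(0,k)]_j$ equals
\[
e^{x(l_j-l_3)}\,\big(P(\bar k)[m_0(x,\bar k)]_3\big)^*J(u_0(x))P(k)[m_0(x,k)]_j
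\]
for every $x$. As $x\to\infty$, the exponential stays bounded, and the rest tends to $l_j^2+l_jl_3+l_3^2+\frac14=(3l_3^2+\frac14)\delta_{j3}$. Now use (a).

(c) We have $S=m_b(0)\,e^{-T\hat\cZ}(m_b(T)^{-1})$. In the $z$-order, factor
\[
m_b(T)^{-1}=G_-G_+,\qquad m_b(0)\,e^{-T\hat\cZ}G_-=G_-'G_+'.
\]
All four factors lie in $\cK$, because $e^{-\tau\hat\cZ}$ with $\tau\ge0$ does not enlarge the entries of a lower triangular matrix. Then $S_-=G_-'$ and $S_+=G_+'\,e^{-T\hat\cZ}G_+$, and
\[
m_-(t)=m_b(t)\,\big(e^{(t-T)\hat\cZ}G_-\big)\big(e^{t\hat\cZ}G_+'\big)^{-1}\in\cK. \qedhere
\]
\end{proof}

\subsection{The global relation}
We begin with its necessity.

\begin{lemma}\label{lem:nec}
Suppose $(u,v)$ solves \eqref{sys} with the given data on $[0,T']$. Let $\Psi$ solve its Lax pair with $\Psi(0,0,\lambda)=I$, and put $\Phi=P^{-1}\Psi P$. Fix $t\in[0,T']$, and let $m(x,k;t)$ be the function $m_0$ associated with the pair $(u,v)(\cdot,t)$. Then for large $k$
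\begin{equation}\label{transport}
\Phi(x,t,k)m_0(0,k)e^{-\theta}=m(x,k;t)\,e^{x\hat\cL}U^{(t)}(k),\qquad U^{(t)}(k)\in\cU(k).
\end{equation}
In particular, the global relation holds at time $t$.
\end{lemma}

\begin{proof}
Both sides of \eqref{transport} solve the same equation in $x$, so the identity holds for some matrix $U^{(t)}$ independent of $x$. Since $B\to B_\infty$ as $x\to\infty$, uniformly in time, we have $\Phi(x,t)\Phi(x,0)^{-1}\to e^{t\cZ}$. The left side of \eqref{transport} equals $\Phi(x,t)\Phi(x,0)^{-1}m_0(x)e^{-t\cZ}$, and so it tends to $I$. Hence $U^{(t)}\in\cU(k)$.

For $k\in\Sigma_3$ this gives $U^{(t)}e_3=e_3$. The third column of \eqref{transport} at $x=0$ then reads $c(t,k)=[m(0,k;t)]_3$, and the right side has an expansion.
\end{proof}

For the converse, we introduce the symmetric matrix $H(k)=m_b(0,k)^{-1}m_0(0,k)$. By Lemmas \ref{lem:m} and \ref{lem:spec},
\begin{equation}\label{cH}
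c(t,k)=m_b(t,k)\,\big(e^{t\hat\cZ}H\big)e_3,\qquad k\in\Sigma_3.
\end{equation}

\begin{lemma}\label{lem:weak}
If \eqref{weak} holds, then $H-I$ is negligible on $\Omega$, $u_0(0)=\tilde u_0(0)$, and the global relation holds at every time $t<T'$.
\end{lemma}

\begin{proof}
Put $g_j(r)=H_{j3}(re^{i\pi/6})$ for $j=1,2$. By \eqref{weak}, \eqref{cH} and \eqref{bj},
\begin{equation}\label{gauss}
g_j(r)=O\big(e^{-(T'-\epsilon)b_jr^2}\big)\qquad\text{for every }\epsilon>0 .
\end{equation}
So the entries $(1,3)$ and $(2,3)$ of the expansion $F^b(0,k)^{-1}F^0(0,k)$ of $H$ vanish. By symmetry, this expansion is diagonal. Since $F^b(0,k)$ and $F^0(0,k)$ have the same diagonal, it equals $I$. This proves the first claim, and the second follows by comparing the entries $(F_2)_{32}$.

All derivatives of $g_j$ are bounded. On $[r,r+1]$ we have the Landau--Kolmogorov inequality
\[
\|g^{(p)}\|_\infty\le C\|g\|_\infty^{1-p/N}\|g\|_{C^N}^{p/N}.
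\]
Taking $N$ large, we see that all derivatives of $g_j$ satisfy \eqref{gauss} as well. For $t<T'$, the functions $e^{t(z_j-z_3)}g_j$ and their derivatives therefore decay rapidly, and \eqref{cH} gives the global relation at time $t$.
\end{proof}

The next lemma spreads the global relation from one ray to whole sectors.

\begin{lemma}\label{lem:sector}
Suppose that the global relation holds at time $T$. Then, for $j=1,2,3$, the column $(e^{T\hat\cZ}H-I)e_j$ is negligible on $\Sigma_j$, and the row $e_j^T(e^{T\hat\cZ}H^{-1}-I)$ is negligible on $-\Sigma_j$.
\end{lemma}

\begin{proof}
By symmetry we may take $j=3$. Lemma \ref{lem:weak} applies, so $H-I$ is negligible. For $\frac{7\pi}{12}\le\arg k\le\frac{5\pi}6$ the exponentials $e^{T(z_i-z_3)}$ are bounded. Hence $c(T,\cdot)$ has the expansion $F^b(T,k)e_3$ in this sector.

The remaining sector $\frac\pi6\le\arg k\le\frac{7\pi}{12}$ has opening less than $\frac\pi2$. There $c(T,\cdot)$ is analytic in the interior and smooth up to the boundary, and by \eqref{cH} each of its derivatives is $O(e^{C|k|^2})$. We use the theorems of Phragm\'en and Lindel\"of \cite[Chapter V]{Ti}: a function of this kind that is bounded on both edges is bounded in the sector, and if it has limits at infinity along both edges, then these limits agree.

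On each edge, $c(T,\cdot)$ has a termwise differentiable expansion. If the two series first differed at order $N$, then $k^N(c-\sum_{p<N}c_pk^{-p})$, with $c_p$ their common coefficients, would have two different limits. So the series coincide. Applying the boundedness statement to $k^N\partial_k^q(c-\sum_{p<N}c_pk^{-p})$, we find that $c(T,\cdot)$ has the expansion $F^b(T,k)e_3$ on all of $\Sigma_3$. By \eqref{cH}, this is the first claim.

Now let $k\in-\Sigma_3$. We use Lemma \ref{lem:spec}(a),(b), the identity \eqref{J} for $\Psi_b$, and the relations $u_0(0)=\tilde u_0(0)$ and $\overline{z_3(\bar k)}=-z_3(k)$. They give
\begin{align*}
e_3^T\,e^{T\hat\cZ}H^{-1}&=e^{Tz_3}[s^A]_3^T\,\Phi_b(T,k)^{-1}m_b(T,k)\\
&=(3l_3^2+\tfrac14)^{-1}\big(P(\bar k)c(T,\bar k)\big)^*J(\tilde u_0(T))P(k)\,m_b(T,k).
\end{align*}
Thus this row has an expansion on $-\Sigma_3$. On the ray $\arg k=-\frac{3\pi}4$ the exponentials $e^{T(z_3-z_i)}$ are bounded, so there the row equals $e_3^T+O(k^{-N})$ for all $N$. Its expansion is therefore $e_3^T$.
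\end{proof}

\subsection{A common normalization}
From now until Section \ref{sec:proofs}, we assume that the global relation holds at time $T$. We construct a single matrix $\sigma$ that normalizes both $\Phi_0$ and $\Phi_b$.

\begin{lemma}\label{lem:glue}
There is a smooth symmetric $U$ on $\Omega$ with $U(k)\in\cU(k)$ such that $U-I$ and $e^{T\hat\cZ}(HU)-I$ are negligible.
\end{lemma}

\begin{proof}
Apart from the symmetry, the conditions on $U$ are affine and are preserved by partitions of unity in $\arg k$. It therefore suffices to construct $U$ on
\[
V=\{k\in\Omega:-\tfrac{3\pi}4\le\arg k\le-\tfrac\pi4\}
\]
and on $-V$. One then rotates by $\omega$ and $\omega^2$ and patches with an $\omega$-invariant partition of unity.

On $V$, the number $\re l_3$ is strictly the largest, and $V$ is the union of its two halves $V\cap\Sigma_1$ and $V\cap\Sigma_2$. Let $h$ be the upper left $2\times2$ block of $H$, and put
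\[
U'=I+\beta_{13}E_{13}+\beta_{23}E_{23},\qquad (\beta_{13},\beta_{23})^T=-h^{-1}(H_{13},H_{23})^T .
\]
The entries $(1,3)$ and $(2,3)$ of $HU'$ vanish, and its upper left block is still $h$.

Let $\{i,j\}=\{1,2\}$ and $\varrho=(1+|e^{T(z_i-z_j)}|^2)^{1/2}$. The derivatives of $\varrho^{\pm1}$ are bounded by $\varrho^{\pm1}$ times powers of $|k|$. Hence $\varrho g$ is negligible if and only if both $g$ and $e^{T(z_i-z_j)}g$ are. By Lemma \ref{lem:sector}, $\varrho H_{ij}$ is negligible on $V\cap\Sigma_j$. Seeley's operator \cite{Se} extends smooth functions across the endpoint of an interval, and it is linear and bounded in every $C^N$ norm. Applying it to $\varrho H_{ij}$ in the variable $\arg k$, we obtain a function $g_{ij}$ on $V$ such that $g_{ij}=H_{ij}$ on $V\cap\Sigma_j$ and $\varrho g_{ij}$ is negligible on $V$.

The function $\beta_{ij}=(g_{ij}-H_{ij})/H_{ii}$ is negligible and vanishes where $\re l_i\ge\re l_j$. Thus
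\[
U=U'(I+\beta_{12}E_{12}+\beta_{21}E_{21})
\]
lies in $\cU(k)$, and $U-I$ is negligible. Moreover,
\[
HU=\begin{pmatrix}\tilde h&0\\ \xi&\delta\end{pmatrix},\qquad \tilde h_{12}=g_{12},\quad \tilde h_{21}=g_{21}.
\]
Only the row $\xi$ remains to be controlled. Write $e_3^TH^{-1}=(\zeta,\zeta_3)$ with $\zeta\in\C^{1\times2}$. Since $e_3^TU=e_3^T$, we have $(\zeta,\zeta_3)HU=e_3^T$, and so $\xi=-\zeta\tilde h/\zeta_3$. With $\cZ'=\diag(z_1,z_2)$,
\[
e^{Tz_3}\xi e^{-T\cZ'}=-\zeta_3^{-1}\big(e^{Tz_3}\zeta e^{-T\cZ'}\big)\big(e^{T\hat\cZ'}\tilde h\big).
\]
This is negligible by Lemma \ref{lem:sector}, because $V\subset-\Sigma_3$.

On $-V$, apply the same construction to $(H^{-1})^T$, with $(\cL,\cZ)$ replaced by $(-\cL,-\cZ)$. This replacement interchanges the two statements of Lemma \ref{lem:sector}. The inverse transpose of the resulting matrix is the required $U$.
\end{proof}

\begin{proposition}\label{prop:sigma}
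Let $\sigma=m_0(0,k)U$, and put $\mu_0=\Phi_0\sigma e^{-x\cL}$ and $\mu_b=\Phi_b\sigma e^{-t\cZ}$. Then $\sigma$ is smooth and symmetric, $\det\sigma=1$, and the following hold for $x\ge0$ and $0\le t\le T$.
\begin{enumerate}[$(a)$]
\item $\mu_0,\mu_b\in\cK$. Moreover, $\mu_0-I$ and its $k$-derivatives are $O(x^{-N})$ for every $N$, uniformly in $k$.
\item The matrix $w=\sigma^{-1}\db\sigma$ satisfies $|e^{\hat\theta}w|\le C_N(1+x)^{-N}|k|^{-N}$ for every $N$.
\item On each of the $18$ closed sectors, $e^{\hat\theta}(\sigma_*^{-1}\sigma)=I+O(k^{-2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\mu_0=m_0\,e^{x\hat\cL}U$ and $\mu_b=m_b\,e^{t\hat\cZ}(HU)$. For $\mu_0$, apply \eqref{flat} to the entries of $U-I$ and to their derivatives. For $\mu_b$, note that $|e^{t(z_i-z_j)}|\le1+|e^{T(z_i-z_j)}|$. Hence $e^{t\hat\cZ}(HU)-I$ is negligible uniformly in $t$, and $\mu_b$ has the expansion $F^b$.

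(b) Since $\Phi_0$ and $\Phi_b$ are analytic,
\[
e^{x\hat\cL}w=\mu_0^{-1}\db\mu_0,\qquad e^{t\hat\cZ}w=\mu_b^{-1}\db\mu_b .
\]
The first expression tends to $0$ as $x\to\infty$, so $w_{ij}=0$ wherever $\re l_i\ge\re l_j$. The second is negligible uniformly in $t$. Now apply \eqref{flat} to the entries of $e^{t\hat\cZ}w$.

(c) Let $S_-^{-1}\sigma=G_-G_+$ be the Gauss factorization in the $l$-order $(\alpha,\beta,\gamma)$. Conjugation by diagonal matrices commutes with Gauss factorization, and $e^{t\hat\cZ}(S_-^{-1}\sigma)=m_-^{-1}\mu_b\in\cK$. Thus $e^{t\hat\cZ}G_+=I+O(k^{-2})$. The operator $e^{x\hat\cL}$ does not enlarge the entries of $G_+$, so $e^{\hat\theta}G_+=I+O(k^{-2})$.

It remains to identify $S_-G_-=m_0(0,k)UG_+^{-1}$ with $\sigma_*$. The matrix $UG_+^{-1}$ is unipotent and upper triangular in the $l$-order. Hence $S_-G_-$ has determinant $1$, its column $\alpha$ is $[s]_\alpha$, and $aS_-G_-=e_\gamma^T$. In addition, its column $\gamma$ is a multiple of $h_\gamma$, and its column $\beta$ is a combination of $h_\beta$ and $h_\gamma$. These properties force the formulas \eqref{sigmastar}.
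\end{proof}

\section{The function $M$}

\subsection{Reduction to an integral equation}
By Morera's theorem, conditions (a) and (b) of RH problem \ref{RH} say precisely that $\varphi=Me^\Theta Y_*^{-1}$ is entire. We have $e^\Theta=Pe^\theta P^{-1}$, so $n=\varphi P\sigma_*e^{-\theta}$. By Proposition \ref{prop:sigma}(c), the RH problem is equivalent to finding an entire row vector $\varphi(\lambda)$ such that
\begin{equation}\label{E}
\varphi(\lambda(k))P(k)\sigma(k)e^{-\theta}=(1,1,1)+O(k^{-1}),\qquad k\to\infty .
\end{equation}
Furthermore, the left side of \eqref{E} differs from $n$ by $O(k^{-2})$. Let $K$ be the set of points $(x,t)\in\R_+\times[0,T]$ at which some nonzero entire $\varphi$ makes the left side of \eqref{E} $O(k^{-1})$. Our goal is to prove that $K$ is empty.

Let $\chi(\lambda)$ be a smooth compactly supported function that equals $1$ near the filled ellipse. For $X>0$ put
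\[
Y_X(\lambda)=\chi\,\Psi_0(X,\lambda)^{-1}e^{XA_\infty}+(1-\chi)P\sigma P^{-1}.
\]
Then
\[
N_X:=\Psi_0(X,\lambda)Y_Xe^{-XA_\infty}=\chi I+(1-\chi)P\mu_0(X,k)P^{-1}.
\]
By Proposition \ref{prop:sigma}(a), $N_X-I$ and $\db N_X$ are $O(X^{-N})$ on the support of $\chi$. Hence $Y_X$ is invertible on $\C$ for all $X\ge X_0$, say. Define
\[
W_X(x,t,\lambda)=e^{\Theta}\,Y_X^{-1}\db Y_X\,e^{-\Theta},
\]
where $\db$ now acts on $\lambda$. Off the support of $\chi$ we have $W_X=\overline{(dk/d\lambda)}\,P(e^{\hat\theta}w)P^{-1}$. On the support of $\chi$, $W_X$ is the conjugate of $N_X^{-1}\db N_X$ by $e^{(x-X)A_\infty+tB_\infty}$. It follows that $W_X$ and its derivatives in $x,t$ decay rapidly in $\lambda$, locally uniformly in $(x,t)$, and that
\begin{equation}\label{Wsmall}
|\partial_x^p\partial_t^qW_X(x,t,\lambda)|\le C_{N,p,q}\,X^{-N}(1+|\lambda|)^{-N}\qquad\text{for }|x-X|\le1 .
\end{equation}
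Unless stated otherwise, we take $X=X_0$ and write $Y$ and $W$.

A row vector $\varphi$ is entire if and only if $\nu=\varphi Ye^{-\Theta}$ satisfies $\db\nu=\nu W$. For large $k$, the left side of \eqref{E} is $\nu P$. On the space of bounded continuous row vectors on $\C$, consider the operator
\[
(\cT\nu)(\lambda)=\frac1\pi\int_\C\frac{\nu(\zeta)W(x,t,\zeta)}{\lambda-\zeta}\,d^2\zeta .
\]
It maps bounded sets to equicontinuous sets of functions that are uniformly $O(\lambda^{-1})$. So it is compact, and it depends smoothly on $(x,t)$ in the operator norm. By the lemma of Weyl and Liouville's theorem, \eqref{E} is equivalent to
\begin{equation}\label{inteq}
\nu=e_1^T+\cT\nu ,
\end{equation}
and $K$ is the set where $I-\cT$ has a kernel. By the Fredholm alternative, $K$ is closed, and outside $K$ equation \eqref{inteq} has a unique solution, which is smooth in $(x,t)$. This solution has an asymptotic expansion
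\begin{equation}\label{nuexp}
\nu\sim e_1^T+\sum_{j\ge1}\nu_j\lambda^{-j},\qquad \nu_j=\frac1\pi\int_\C\zeta^{j-1}\nu W\,d^2\zeta ,
\end{equation}
which can be differentiated in $x$ and $t$. Neither $K$, nor $\varphi$, nor the $\nu_j$ depend on $X$.

\begin{lemma}\label{lem:crit}
Fix $(x,t)$. Let $\Psi(\lambda)$ be an entire matrix with determinant $1$ such that either
\begin{enumerate}[$(a)$]
\item $\Psi Ye^{-\Theta}$ is bounded on $\C$, or
\item $P^{-1}\Psi P\sigma e^{-\theta}=I+O(k^{-1})$.
\end{enumerate}
Then $(x,t)\notin K$. In case $(b)$, the solution $\varphi$ of \eqref{E} is the first row of $\Psi$.
\end{lemma}

\begin{proof}
For large $\lambda$, the matrix $G=\Psi Ye^{-\Theta}$ has determinant $1$, and in both cases $G^{-1}=O(k^2)=o(\lambda)$. If $\nu=\cT\nu$, then $\nu=O(\lambda^{-1})$. The function $\nu G^{-1}=(\nu e^\Theta Y^{-1})\Psi^{-1}$ is then entire and tends to $0$, so $\nu=0$. The last claim follows from $e_1^TP=(1,1,1)$.
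\end{proof}

\subsection{The solution outside $K$}
Write $l=l_3$ and $z=z_3$. Outside $K$, put $\psi=\varphi P\sigma e_3=e^{lx+zt}f$, where $f=\nu Pe_3$ for large $k$. By \eqref{nuexp},
\[
f=1+\frac{a_1(x,t)}{l}+\frac{a_2(x,t)}{l^2}+O(k^{-3}),
\]
and $a_1$ is a constant multiple of the third entry of $\nu_1$. We define
\begin{equation}\label{uv}
u=-6\,\partial_xa_1,\qquad v=-6\,\partial_ta_1,
\end{equation}
and let $\Psi$ be the matrix with rows $\varphi,\varphi_x,\varphi_{xx}$. At this stage $u$ and $v$ may be complex.

\begin{lemma}\label{lem:dress}
Outside $K$, the pair $(u,v)$ satisfies \eqref{sys}, and $\Psi$ satisfies the corresponding Lax pair. Moreover $\det\Psi=1$, and $\Psi$ has both properties $(a)$ and $(b)$ of Lemma \ref{lem:crit}.
\end{lemma}

\begin{proof}
Put $b=-3a_{2x}-3a_{1xx}-\frac12ua_1$, and consider the entire row vectors
\[
\varphi^{(1)}=\varphi_t+i\sqrt3\Big(\varphi_{xx}+\frac{1+2u}6\varphi\Big),\qquad
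\varphi^{(2)}=\varphi_{xxx}+\frac{1+2u}4\varphi_x+\Big(b-\frac\lambda{12i\sqrt3}\Big)\varphi .
\]
Their products with $P\sigma e_3\,e^{-lx-zt}$ are, respectively,
\[
f_t+i\sqrt3\big(2lf_x+f_{xx}+\tfrac u3f\big),\qquad
3l^2f_x+3lf_{xx}+f_{xxx}+\tfrac14f_x+\tfrac u2(lf+f_x)+bf .
\]
Both are $O(k^{-1})$ by the choice of $u$ and $b$. Replacing $k$ by $\omega k$ and $\omega^2k$, we get $\varphi^{(j)}P\sigma e^{-\theta}=O(k^{-1})$. Since $(x,t)\notin K$, it follows that $\varphi^{(1)}=\varphi^{(2)}=0$.

The coefficient of $l^{-1}$ in the first expression now gives $a_{1t}+i\sqrt3(2a_{2x}+a_{1xx}+\frac13ua_1)=0$, which says that $b=\frac{u_x}4+\frac{iv}{4\sqrt3}$. Hence $\Psi_x=A\Psi$. Differentiating $\varphi^{(1)}=0$ twice in $x$ gives $\Psi_t=B\Psi$.

The $(i,j)$ entry of $\Psi P\sigma e^{-\theta}$ is $l_j^{i-1}(1+O(k^{-1}))$. This proves property (b), and $\det\Psi=1$ follows by Liouville's theorem. The compatibility condition then yields \eqref{sys}. Finally, the rows of $\Psi Ye^{-\Theta}$ are
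\[
\nu,\qquad \nu_x+\nu A_\infty,\qquad \nu_{xx}+2\nu_xA_\infty+\nu A_\infty^2 .
\]
They are bounded by \eqref{nuexp}, because $A_\infty$ and $A_\infty^2$ are $O(\lambda)$ and their first rows are constant.
\end{proof}

\begin{lemma}\label{lem:data}
The set $K$ is compact and meets neither $\{t=0\}$ nor $\{x=0\}$. All derivatives of $u$ and $v$ decay rapidly as $x\to\infty$, uniformly in $t$. The pair $(u,v)$ takes the given initial and boundary values, and $\Psi(0,0,\lambda)=I$.
\end{lemma}

\begin{proof}
Use $Y_X$ with $X$ large and $|x-X|\le1$. By \eqref{Wsmall}, the operator $\cT$ and its derivatives have norm $O(X^{-N})$. So $(x,t)\notin K$, and by \eqref{nuexp} all derivatives of $a_1$ are $O(X^{-N})$. This proves compactness and decay.

By Proposition \ref{prop:sigma}(a), Lemma \ref{lem:crit}(b) applies to $\Psi_0(x,\cdot)$ at $(x,0)$ and to $\Psi_b(t,\cdot)$ at $(0,t)$. So these points are not in $K$, and $\varphi(x,0,\cdot)$ is the first row of $\Psi_0(x,\cdot)$. Differentiating in $x$, we get $\Psi(x,0,\cdot)=\Psi_0(x,\cdot)$. Hence $A|_{t=0}=A_0$, that is, $(u,v)|_{t=0}=(u_0,v_0)$.

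For the boundary values, let $G=\Psi(0,t,\lambda)\Psi_b(t,\lambda)^{-1}$. This matrix is entire and has the form $P(I+O(k^{-1}))P^{-1}$, so $(G-I)_{ij}=O(k^{i-j-1})$. Therefore $G$ is unipotent, lower triangular and independent of $\lambda$. It satisfies
\[
G_t=B|_{x=0}\,G-GB_b .
\]
The coefficient of $\lambda$ in this equation gives $G_{21}=G_{32}$, and the $(1,2)$ entry gives $G_{32}=0$. The $(2,2)$ entry gives $u(0,t)=\tilde u_0(t)$, and then the $(1,1)$ entry gives $G_{31}=0$. Thus $G=I$ and $B|_{x=0}=B_b$. The entries $(2,1)$ and $(3,2)$ of this identity give $u_x=\tilde u_1$ and $v=\tilde v_0$ at $x=0$. Since $v_x=u_t=\tilde u_0'$ there, the entry $(3,1)$ gives $u_{xx}=\tilde u_2$.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that a pair $(\hat u,\hat v)$, possibly complex-valued, solves \eqref{sys} with the given data on $[0,T']$, where $T'\le T$. Then $K$ has no point with $t\le T'$, and $(\hat u,\hat v)=(u,v)$ for $t\le T'$.
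\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:nec} to $(\hat u,\hat v)$, and denote its fundamental solution by $\hat\Psi$. We obtain
\[
P^{-1}\hat\Psi(x,t,\lambda)P\sigma e^{-\theta}=m(x,k;t)\,e^{x\hat\cL}\tilde U,\qquad \tilde U=U^{(t)}\,e^{t\hat\cZ}U\in\cU(k).
\]
At $x=0$ the left side is $\mu_b$, so $\tilde U=I+O(k^{-1})$. Since $\tilde U\in\cU(k)$, also $e^{x\hat\cL}\tilde U=I+O(k^{-1})$. By Lemma \ref{lem:crit}(b), $(x,t)\notin K$ and $\varphi$ is the first row of $\hat\Psi$. Hence $\hat\Psi=\Psi$, and the two matrices $A$ agree.
\end{proof}

\subsection{Absence of singularities}

\begin{proposition}\label{prop:K}
The set $K$ is empty, and $u$ and $v$ are real-valued.
\end{proposition}

\begin{proof}
Suppose that $K$ has no point with $t\le T'$, where $T'>0$. By Lemmas \ref{lem:dress} and \ref{lem:data}, $(u,v)$ solves \eqref{sys} with the given data on $[0,T']$. The data are real, so $(\bar u,\bar v)$ does too. By Lemma \ref{lem:unique}, $u$ and $v$ are real for $t\le T'$. It therefore suffices to prove that $K$ is empty.

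Suppose not, and choose $(x_1,t_1)\in K$ with $t_1$ minimal. Then $t_1>0$, and $u,v$ are real for $t<t_1$. Fix $X$ such that $K\subset\{0<x<X\}$.

\smallskip\noindent\emph{Step 1: an $L^2$ bound.}
For $t<t_1$, the equation $\varphi_t=-i\sqrt3(\varphi_{xx}+\frac{1+2u}6\varphi)$ has a real potential. Hence, for every $\lambda\in\C$,
\[
\frac d{dt}\int_0^X|\varphi|^2dx=2\sqrt3\,\Big[\im(\varphi_x\varphi^*)\Big]_{x=0}^{x=X}.
\]
The lines $x=0$ and $x=X$ avoid $K$, so the right side is bounded for $t\in[0,T]$, locally uniformly in $\lambda$. Thus for every $\Lambda>0$,
\begin{equation}\label{mass}
\sup_{t<t_1}\ \sup_{|\lambda|\le\Lambda}\ \int_0^X|\varphi(x,t,\lambda)|^2dx<\infty .
\end{equation}

\smallskip\noindent\emph{Step 2: a pointwise bound.}
For $t<t_1$, put
\[
\tilde\Psi(x,t,\lambda)=\Psi(x,t,0)^{-1}\Psi(x,t,\lambda).
\]
We have $A(\lambda)-A(0)=\frac\lambda{12i\sqrt3}e_3e_1^T$. By \eqref{J} and $Je_3=e_1$, we also have $\Psi(x,t,0)^{-1}e_3=J(u_0(0))^{-1}\varphi(x,t,0)^*$. Therefore
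\[
\tilde\Psi(x_1,t,\lambda)=\tilde\Psi(0,t,\lambda)+\frac\lambda{12i\sqrt3}\,J(u_0(0))^{-1}\int_0^{x_1}\varphi(x,t,0)^*\varphi(x,t,\lambda)\,dx .
\]
By \eqref{mass} and the Cauchy--Schwarz inequality, $\tilde\Psi(x_1,t,\cdot)$ is bounded on compact subsets of $\C$, uniformly for $t<t_1$.

\smallskip\noindent\emph{Step 3: passage to the limit.}
Choose $\Lambda$ such that
\[
\frac1\pi\int_{|\zeta|>\Lambda}\frac{|W(x_1,t,\zeta)|}{|\lambda-\zeta|}\,d^2\zeta\le\frac14\qquad\text{for all }\lambda\in\C,\ t\in[0,T].
\]
If $\nu$ is a bounded solution of $\db\nu=\nu W(x_1,t,\cdot)$, then $\nu-\cT\nu$ is constant, so $\nu=\nu(0)-(\cT\nu)(0)+\cT\nu$. Splitting the integrals at $|\zeta|=\Lambda$ gives
\[
\sup_\C|\nu|\le C\sup_{|\lambda|\le\Lambda}|\nu|,
\]
with $C$ independent of $t$. By Lemma \ref{lem:dress}, this applies to the rows of $\tilde\Psi(x_1,t,\cdot)Ye^{-\Theta(x_1,t)}$ for $t<t_1$. By Step 2, this matrix is bounded on $\C$ uniformly for $t<t_1$.

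By Montel's theorem, $\tilde\Psi(x_1,t,\cdot)$ converges along a sequence $t\uparrow t_1$ to an entire matrix $\Psi_1$. Then $\det\Psi_1=1$, and $\Psi_1Ye^{-\Theta(x_1,t_1)}$ is bounded. Lemma \ref{lem:crit}(a) gives $(x_1,t_1)\notin K$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}
Suppose that the global relation holds at time $T$. By Proposition \ref{prop:K} and Lemmas \ref{lem:dress} and \ref{lem:data}, the pair \eqref{uv} is real and solves \eqref{sys} with the given data on $[0,T]$. So $u$ is a Schwartz class solution, and it is the only one by Lemma \ref{lem:unique}. Conversely, if a Schwartz class solution exists on $[0,T]$, then the global relation holds at time $T$ by Lemma \ref{lem:nec}. Applying this to the data restricted to $[0,T']$ proves Theorem \ref{thm1}(a) and the uniqueness statement.

Since $K$ is empty, \eqref{E} has exactly one solution at every $(x,t)$, and so does RH problem \ref{RH}. We have $n_3=f+O(k^{-2})$ and $l=\frac{ik}{2\sqrt3}+O(k^{-1})$. Hence $\lim_{k\to\infty}k(n_3-1)=-2i\sqrt3\,a_1$, and \eqref{recover} follows from \eqref{uv}. This proves Theorem \ref{thm2}.

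It remains to prove Theorem \ref{thm1}(b), for which we return to arbitrary data. If \eqref{weak} holds, then Lemma \ref{lem:weak} and part (a) give a solution on $[0,t]$ for every $t\in(0,T')$. By uniqueness, these solutions define one on $[0,T')$.

Conversely, suppose that there is a solution on $[0,T')$. For each $t<T'$, the function $c(t,\cdot)$ is bounded on the ray $\arg k=\frac\pi6$ by Lemma \ref{lem:nec}. By \eqref{cH} and \eqref{bj}, on this ray
\[
c(T',k)=m_b(T',k)\,e^{(T'-t)(\cZ-z_3)}\,m_b(t,k)^{-1}c(t,k)=O\big(e^{(T'-t)r^2/4}\big).
\]
Letting $t\uparrow T'$ gives \eqref{weak}.

Finally, on the same ray,
\[
c(T',k)=m_-(T',k)\,\big(e^{T'(z_1-z_3)}\rho_1,\ e^{T'(z_2-z_3)}\rho_2,\ \rho_3\big)^T .
\]
Here $m_-^{\pm1}$ and $\rho_3$ are bounded by Lemma \ref{lem:spec}. In view of \eqref{bj}, condition \eqref{weak} is therefore equivalent to
\[
T'b_j+\limsup_{r\to\infty}r^{-2}\log|\rho_j(r)|\le0\qquad\text{for }j=1,2,
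\]
that is, to $T'\le T_*$. \qed

\end{document}
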